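\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\MAS}{\mathbf{MA}(\mathrm{Suslin})}
\newcommand{\rest}{{\mathord{\restriction}}}
\newcommand{\dom}{\operatorname{\mathsf{dom}}}
\newcommand{\forces}{\Vdash}
\newcommand{\V}{{\mathbf V}}
\newcommand{\HH}{{\mathbf H}}
\newcommand{\AD}{{\mathbf A}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\QQ}{{\mathcal Q}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\Ss}{\mathsf{S}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\begin{document}

\title{Splitting by parity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Bartoszy\'nski's theorem that, consistently
with Martin's Axiom for Suslin forcing, each uncountable set of reals
has a splitting family among its continuous images.
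\end{abstract}

\maketitle

\section{Introduction}

A set $y\subseteq\omega$ \emph{splits} $A\subseteq\omega$ if both
$A\cap y$ and $A\setminus y$ are infinite. A family is
\emph{splitting} if each infinite $A\subseteq\omega$ is split by one of
its members. The smallest size $\mathfrak s$ of such a family is
uncountable, so all countable sets belong to
\[
\Ss=\{X\subseteq 2^\omega: F[X]\text{ is not splitting for any Borel }
F:2^\omega\to2^\omega\}.
\]
A forcing notion is \emph{Suslin} if it is ccc, its conditions form a
$\boldsymbol\Sigma^1_1$ set of reals, and its order and incompatibility
relations are $\boldsymbol\Sigma^1_1$. A \emph{code} for it is a real
coding these three analytic sets. We write $\MAS$ for Martin's Axiom
restricted to Suslin forcings.

Judah and Shelah \cite{JS} showed that $\MAS$ is consistent with
$\mathfrak s=\aleph_1<2^{\aleph_0}$. Bartoszy\'nski \cite{Ba}
strengthened this by making all members of $\Ss$ countable. Another
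model with the latter property was found in \cite{BS}, but $\MAS$ fails
there.

We keep the plan of \cite{Ba}: map a given set generically onto a
nonmeager set, and show that the image stays splitting. For the first
step, \cite{Ba} adapts the rank analysis of Hechler forcing from
\cite{BJS}; related Luzin sets for other forcings are constructed in
\cite{Br}. We take instead the almost disjoint forcing of \cite{JeS}
and record the parities of the finite intersections that it produces.
The pigeonhole principle then replaces both the ranks and the
elementary submodel.

For the second step we show that the reals which can be forced to
almost contain a given infinite set form a meager set. This requires no
passage to a complete subforcing of the iteration. The devices involved
are known: almost disjoint families are played against the ccc in
\cite{JS} and \cite{GKMS}, the use of intervals is as in \cite{Ta}, and
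the Baire property is obtained by the method of \cite{So}.

Apart from textbook material we quote only the following result about a
single Suslin forcing, which also underlies \cite{Ba}. What we need
about iterations of such forcings is proved below. As usual, $\ZFC^*$
is a sufficiently large fragment of $\ZFC$, true in $\HH(\lambda)$ for
large regular $\lambda$.

\begin{fact}[{\cite[3.14]{JS}; in this form \cite[Lemma 2.4]{Ke}}]
\label{fact}
Being a code for a Suslin forcing is a $\boldsymbol\Pi^1_2$ property.
If $\QQ$ is Suslin and $W$ is a countable transitive model of $\ZFC^*$
containing a code for $\QQ$, then in $W$ this code defines the Suslin
forcing $\QQ\cap W$. Moreover, if $G\subseteq\QQ$ is generic over $\V$,
then $G\cap W$ is generic over $W$.
\end{fact}

We do not distinguish subsets of $\omega$ from their characteristic
functions. Splitting families may have finite members; this is
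harmless, since the continuous map $y\mapsto\{2n+y(n):n\in\omega\}$
turns them into splitting families of infinite sets. We write
$A\subseteq^\star y$ when $A\setminus y$ is finite, and $[\sigma]$ for
the set of reals extending $\sigma\in2^{<\omega}$. In a forcing notion,
$q\geq p$ means that $q$ is stronger than $p$.

\section{Consistency result}

\begin{theorem}[Bartoszy\'nski \cite{Ba}]\label{thm}
The following statements hold together in some model of $\ZFC$:
\begin{enumerate}
\item $\Ss=[2^\omega]^{<\aleph_1}$; indeed, for each uncountable
$X\subseteq2^\omega$ there is a continuous $F:2^\omega\to2^\omega$ such
that $F[X]$ is splitting,
\item $\MAS$ and $2^{\aleph_0}=\aleph_2$.
\end{enumerate}
\end{theorem}

We first describe the forcing that adds the function. For
$x\in2^\omega$ and $n\in\omega$ put
\[
a_{x,n}=\{(n,x\rest k):k\in\omega\}\subseteq\omega\times2^{<\omega}.
\]
These sets are infinite and pairwise almost disjoint. Let $\AD$ consist
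of the pairs $(s,e)$, where $s\subseteq\omega\times2^{<\omega}$ is
finite and $e:2^\omega\to\omega$ is zero outside a finite set. Let
$(t,e')\geq(s,e)$ if $t\supseteq s$, $e'\geq e$ pointwise, and
\[
t\cap a_{x,n}=s\cap a_{x,n}\quad\text{whenever }n<e(x).
\]
Two conditions $(s,e)$, $(t,e')$ are compatible exactly when
$(s\cup t,\max(e,e'))$ extends both, and this is always so if $s=t$.
Thus $\AD$ is ccc, and under the obvious coding it is Borel, with Borel
order and incompatibility. So $\AD$ is Suslin.

The model is the usual one for $\MAS$. Over a model of $\mathsf{GCH}$,
take a finite support iteration
$\langle\PP_\alpha,\dot\QQ_\alpha:\alpha<\omega_2\rangle$ of Suslin
forcings in which every code appearing at some stage is used cofinally
often. In particular, $\AD$ is used cofinally often. In the extension
$2^{\aleph_0}=\aleph_2$. A code for a Suslin forcing and any $\aleph_1$
of its maximal antichains lie in an intermediate model. The code is
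valid there by Fact \ref{fact}, so a later stage adds a filter meeting
these antichains. This gives (2).

For $d\subseteq\omega\times2^{<\omega}$ define a Borel function
$F_d:2^\omega\to2^\omega$ by
\[
F_d(x)(n)=1\iff d\cap a_{x,n}\text{ is finite and of odd size}.
\]
Let $\dot d$ name the union of the first coordinates of the
$\AD$-generic filter.

\begin{lemma}\label{free}
Let $(s,e)\in\AD$ and $x\in2^\omega$. Then $(s,e)$ decides
$F_{\dot d}(x)\rest e(x)$. If $\rho\in2^{<\omega}$ extends the decided
value, then some stronger condition forces $F_{\dot d}(x)\in[\rho]$.
\end{lemma}

\begin{proof}
For $n<e(x)$ the condition forces
$\dot d\cap a_{x,n}=s\cap a_{x,n}$. For each $n$ with
$e(x)\leq n<|\rho|$ and $|s\cap a_{x,n}|\not\equiv\rho(n)\pmod 2$, add
to $s$ one new point of $a_{x,n}$ lying outside the finitely many sets
$a_{z,m}$ with $m<e(z)$. Then raise $e(x)$ to $|\rho|$.
\end{proof}

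\begin{lemma}\label{nonmeager}
If $Z\subseteq2^\omega$ is uncountable, then $\AD$ forces that
$F_{\dot d}[Z]$ is nonmeager.
\end{lemma}

\begin{proof}
Suppose that $p$ forces $F_{\dot d}[Z]$ to be covered by nowhere dense
sets $\dot C_m$, $m\in\omega$. For each $x\in Z$ choose $m_x$ and
$p_x=(s_x,e_x)\geq p$ with
\[
p_x\forces F_{\dot d}(x)\in\dot C_{m_x}.
\]
Let $\sigma_x$ be the value that $p_x$ gives to
$F_{\dot d}(x)\rest e_x(x)$. Choose $\rho_x\supseteq\sigma_x$ and
$q_x=(t_x,e'_x)\geq p_x$ with
\[
q_x\forces[\rho_x]\cap\dot C_{m_x}=\emptyset.
\]
Infinitely many $x\in Z$ have the same triple
$(m_x,\rho_x,t_x)=(m,\rho,t)$. Fix one of them, $x$, and then another
one, $z$, with $e'_x(z)=0$.

The condition $(t,\max(e'_x,e_z))$ extends $q_x$. It also extends
$p_z$, because $t=t_z$. Its second coordinate has the value $e_z(z)$ at
$z$, and $\sigma_z\subseteq\rho$. By Lemma \ref{free} it has an
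extension forcing $F_{\dot d}(z)\in[\rho]$. That extension forces
$F_{\dot d}(z)\in[\rho]\cap\dot C_m=\emptyset$, which is absurd.
\end{proof}

\begin{lemma}\label{preserve}
If $L\subseteq2^\omega$ is nonmeager and $\PP$ is a finite support
iteration of Suslin forcings, then $\PP$ forces that $L$ is splitting.
\end{lemma}

Let us first derive the theorem. Let $G\subseteq\PP_{\omega_2}$ be
generic, and let $X\in\V[G]$ be an uncountable subset of $2^\omega$.
Pick $Z\subseteq X$ of size $\aleph_1$, and a stage $\alpha$ such that
$Z\in\V[G\cap\PP_\alpha]$ and $\QQ_\alpha=\AD$. Let $d$ be the set
added at this stage. By Lemma \ref{nonmeager}, $F_d[Z]$ is nonmeager in
$\V[G\cap\PP_{\alpha+1}]$. By Lemma \ref{preserve}, applied there to
the rest of the iteration, $F_d[Z]$ is splitting in $\V[G]$. Hence
$X\notin\Ss$.

To get a continuous function, recall that under $\MAS$ any $\aleph_1$
functions in $\omega^\omega$ are eventually dominated by a single one.
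So there is $b\in\omega^\omega$ such that
\[
d'=\{(n,\sigma)\in d:|\sigma|<b(n)\}
\]
satisfies $d'\cap a_{x,n}=d\cap a_{x,n}$ for each $x\in Z$ and all but
finitely many $n$. The function $F_{d'}$ is continuous, since
$F_{d'}(x)(n)$ depends only on $x\rest b(n)$. For $x\in Z$ the sets
$F_{d'}(x)$ and $F_d(x)$ differ finitely, so $F_{d'}[X]$ is splitting.
This proves Theorem \ref{thm}, given Lemma \ref{preserve}.

\medskip

We turn to Lemma \ref{preserve}. Fix a $\PP$-name $\dot A$ for an
infinite subset of $\omega$, and in the ground model let
\[
B=\{y\in2^\omega:\exists p\in\PP\ \ p\forces\dot A\subseteq^\star y\}.
\]

\begin{lemma}\label{baire}
The set $B$ has the Baire property.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{preserve} from Lemma \ref{baire}]
It suffices to show that $B$ is meager. For then there is $y\in L$ such
that neither $y$ nor $\omega\setminus y$ is in $B$, and this $y$ is
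forced to split $\dot A$.

Suppose that $B$ is nonmeager. Since it is closed under finite changes,
it is comeager by the topological zero-one law. So $B$ contains the
intersection of a decreasing sequence of dense open sets $U_n$. Choose
consecutive finite intervals $I_n$ and sets $w_n\subseteq I_n$ such
that $y\cap I_n=w_n$ implies $y\in U_n$. For infinite
$u\subseteq\omega$, the set $y_u=\bigcup_{n\in u}w_n$ lies in
infinitely many $U_n$, hence in $B$. Pick $p_u$ forcing
$\dot A\subseteq^\star y_u$. If $u\cap v$ is finite, then so is
$y_u\cap y_v$, and therefore $p_u\perp p_v$. An uncountable almost
disjoint family now yields an uncountable antichain in the ccc forcing
$\PP$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{baire}]
We show that membership of a Cohen real $y$ in $B$ can be computed in a
countable model $M[y]$, by running the iteration there with the same
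codes.

Write the iteration as
$\langle\PP_\xi,\dot\QQ_\xi:\xi<\delta\rangle$, and let $\dot c_\xi$
name a code for $\dot\QQ_\xi$. Conditions are finite functions $p$ with
$\forces_\xi p(\xi)\in\dot\QQ_\xi$ for $\xi\in\dom(p)$. We identify a
generic filter with the sequence $g$ of filters that it induces on the
iterands. The filter consists of the conditions accepted by $g$, where,
recursively,
\[
g\text{ \emph{accepts} }p\iff
p(\xi)[g]\in g(\xi)\text{ for all }\xi\in\dom(p),
\]
and $\tau[g]$ is the value of a $\PP_\xi$-name $\tau$ under the set of
accepted conditions of $\PP_\xi$. This recursion is absolute and makes
sense for any sequence $g$ of sets, generic or not. The value $\tau[g]$
depends only on $g\rest\xi$.

Take a large regular $\lambda$, a countable transitive $M$, and an
elementary embedding $\pi:M\to\HH(\lambda)$ whose range contains the
iteration, $\langle\dot c_\xi:\xi<\delta\rangle$ and $\dot A$. Denote
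the preimages by $\bar\PP$,
$\langle\bar c_\xi:\xi<\bar\delta\rangle$ and $\bar A$. Let $y$ be
Cohen over $M$. In $M[y]$ define a finite support iteration $\RR$ of
length $\bar\delta$ by the following rule: if $h$ is the generic
sequence below $\xi$, the next iterand is the Suslin forcing with code
$\bar c_\xi[h]$, or the trivial forcing if this is not such a code. We
use a single Cohen name in $M$ for $\RR$, the same for all $y$. We
claim that
\begin{equation}\label{local}
y\in B\iff M[y]\models\text{``some condition of $\RR$ forces
$\bar A[\dot h]\subseteq^\star y$'',}
\end{equation}
where $\dot h$ names the $\RR$-generic sequence. By the forcing
theorem, \eqref{local} makes $B$ agree with an open set on the comeager
set of Cohen reals over $M$. So the lemma follows from \eqref{local}.

Given a $\PP$-generic sequence $g$ over $\V$, define $h$ by
\[
h(\xi)=g(\pi(\xi))\cap M[y][h\rest\xi]\qquad(\xi<\bar\delta).
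\]
We prove by induction on $\alpha\leq\bar\delta$, for all $g$ at once,
that
\begin{enumerate}
\item[(a)] $\tau[h]=\pi(\tau)[g]$ for each $\bar\PP_\alpha$-name
$\tau\in M$ for a real,
\item[(b)] $h\rest\alpha$ is $\RR_\alpha$-generic over $M[y]$.
\end{enumerate}
Assume that both hold below $\alpha$.

(a) Let $p\in\bar\PP_\alpha$. For $\xi\in\dom(p)$, the real
$p(\xi)[h]$ equals $\pi(p)(\pi(\xi))[g]$ and belongs to
$M[y][h\rest\xi]$. So $h$ accepts $p$ if and only if $g$ accepts
$\pi(p)$. As $\PP_{\pi(\alpha)}$ is ccc, the preimage of its generic
filter under $\pi$ is generic over $M$. Hence each value of $\tau[h]$
is forced in $M$ by an accepted condition $p$, and $\pi(p)$ forces the
same value for $\pi(\tau)$.

(b) For $\xi<\alpha$ we have $\bar c_\xi[h]=\dot c_{\pi(\xi)}[g]$.
Apply Fact \ref{fact} in $\V[g\rest\pi(\xi)]$ to the model
$W=M[y][h\rest\xi]$. It shows that the $\xi$-th iterand of $\RR$ is
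$\QQ_{\pi(\xi)}\cap W$, and that $h(\xi)$ is generic for it over $W$.
This settles the successor case. It also lets us translate each
$r\in\RR_\alpha$ into a condition $r^*\in\PP$ with domain
$\pi[\dom(r)]$: the real $r(\xi)[h]$ belongs to $\QQ_{\pi(\xi)}$ and is
computed from $g\rest\pi(\xi)$, so we let $r^*(\pi(\xi))$ be a
$\PP_{\pi(\xi)}$-name for it. Coordinate by coordinate,
\begin{equation}\label{accept}
h\text{ accepts }r\iff g\text{ accepts }r^*.
\end{equation}

Let $\alpha$ be a limit. The conditions of $\RR_\alpha$ accepted by $h$
form a filter, since supports are finite. Let $D\in M[y]$ be dense in
$\RR_\alpha$. By \eqref{accept} it is enough to see that
$\{r^*:r\in D\}$ is predense in $\PP$. Given $p\in\PP$, choose
$\beta<\alpha$ with $\dom(p)\cap\sup\pi[\alpha]\subseteq\pi(\beta)$,
and consider a generic $g$ accepting $p$. By (b) at $\beta$, the
corresponding $h$ accepts $r\rest\beta$ for some $r\in D$. Then $g$
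accepts both $p\rest\pi(\beta)$ and $r^*\rest\pi(\beta)$, so these
conditions are compatible. From $\pi(\beta)$ on, the domains of $p$ and
$r^*$ are disjoint. Thus $p$ is compatible with $r^*$, and the
induction is complete.

In particular, $h$ is always $\RR$-generic over $M[y]$, and
$\bar A[h]=\dot A[g]$. If $y\in B$, then
$\bar A[h]\subseteq^\star y$ for some generic $g$, so a condition of
$\RR$ forces this over $M[y]$. Conversely, if $r\in\RR$ forces it over
$M[y]$, then $r^*\forces\dot A\subseteq^\star y$ by \eqref{accept}.
This proves \eqref{local}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba}
Tomek Bartoszy\'nski, \emph{Splitting number}, Proc. Amer. Math. Soc.
\textbf{125} (1997), 2141--2145.

\bibitem{BS}
Tomek Bartoszy\'nski and Saharon Shelah, \emph{Continuous images of
sets of reals}, Topology Appl. \textbf{116} (2001), 243--253.

\bibitem{Br}
J\"org Brendle, \emph{Combinatorial properties of classical forcing
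notions}, Ann. Pure Appl. Logic \textbf{73} (1995), 143--170.

\bibitem{BJS}
J\"org Brendle, Haim Judah, and Saharon Shelah, \emph{Combinatorial
properties of Hechler forcing}, Ann. Pure Appl. Logic \textbf{58}
(1992), 185--199.

\bibitem{GKMS}
Martin Goldstern, Jakob Kellner, Diego A. Mej\'{\i}a, and Saharon
Shelah, \emph{Preservation of splitting families and cardinal
characteristics of the continuum}, Israel J. Math. \textbf{246} (2021),
73--129.

\bibitem{JeS}
Ronald B. Jensen and Robert M. Solovay, \emph{Some applications of
almost disjoint sets}, Mathematical Logic and Foundations of Set
Theory, North-Holland, 1970, pp.~84--104.

\bibitem{JS}
Haim Judah and Saharon Shelah, \emph{Souslin forcing}, J. Symbolic
Logic \textbf{53} (1988), 1188--1207.

\bibitem{Ke}
Jakob Kellner, \emph{Preserving non-null with Suslin$^+$ forcings},
Arch. Math. Logic \textbf{45} (2006), 649--664; numbering as in
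arXiv:math/0211385.

\bibitem{So}
Robert M. Solovay, \emph{A model of set-theory in which every set of
reals is Lebesgue measurable}, Ann. of Math. \textbf{92} (1970), 1--56.

\bibitem{Ta}
Michel Talagrand, \emph{Compacts de fonctions mesurables et filtres non
mesurables}, Studia Math. \textbf{67} (1980), 13--43.

\end{thebibliography}

\end{document}
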